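\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{CN}{Combinatorial Nullstellensatz}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title[A short proof of the Pan--Sun theorem]
{A short proof of the Pan--Sun extension of the
Erd\H os--Heilbronn conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=x_1^k+\cdots+x_n^k+g$ be a polynomial over a field, where
$\deg g<k$. Pan and Sun bounded from below the number of values of $f$
at those points of $A_1\times\cdots\times A_n$ whose coordinates are
distinct. Their proof rests on a product formula for a certain
coefficient. We replace that formula by a short induction, in which one
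either sets a variable equal to zero or differentiates.
\end{abstract}

\subjclass[2020]{Primary 11B75; Secondary 05A19, 11T06}
\maketitle

\section{Introduction}

Erd\H os and Heilbronn [EH] conjectured in 1964 that, for a prime $p$ and
a set $A\subseteq\Z/p\Z$, at least $\min\{p,2|A|-3\}$ residues are sums
of two different elements of $A$. The first proof, due to Dias da Silva
and Hamidoune [DH], applies to any number of summands and to any field.

To describe the later developments, let $F$ be a field, and let $p(F)$ be
the additive order of its identity, a prime or $+\infty$. Given finite
sets $A_1,\ldots,A_n\subseteq F$ and $f\in F[x_1,\ldots,x_n]$, put
\[
V(f)=\{f(x_1,\ldots,x_n):\ x_1\in A_1,\ldots,x_n\in A_n
\text{ are pairwise distinct}\}.
\]
With their polynomial method, Alon, Nathanson and Ruzsa [ANR] showed in
1996 that
\[
|V(x_1+\cdots+x_n)|\gs\min\Big\{p(F),\ 1+\sum_{i=1}^n(|A_i|-i)\Big\}
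\]
whenever $0<|A_1|<\cdots<|A_n|$. In 2008 Sun took up polynomials of
higher degree.

\begin{theorem}[{Sun [S, Theorem 1.2]}]
Suppose that $k\gs n$ and that $|A_i|\gs i$ for each $i$. If
$f=a_1x_1^k+\cdots+a_nx_n^k+g$, with all $a_i\in F\setminus\{0\}$ and
$\deg g<k$, then
\[
|V(f)|\gs\min\Big\{p(F),\
1+\sum_{i=1}^n\Big\lfloor\frac{|A_i|-i}k\Big\rfloor\Big\}.
\]
\end{theorem}

Sun also conjectured a bound for $k<n$ and $A_1=\cdots=A_n$. Pan and Sun
settled the case $a_1=\cdots=a_n$ of that conjecture by means of the next
theorem, which is the subject of this note.

\begin{theorem}[{Pan and Sun [PS, Theorem 1.2]}]
Let $k$ and $n$ be positive integers, and suppose that the finite sets
$A_1,\ldots,A_n\subseteq F$ satisfy $|A_i|\gs i$ for each $i$. Define
\begin{equation}\label{q}
q_i=\min_{\substack{i\ls j\ls n\\ j\equiv i\ (\mathrm{mod}\ k)}}
\Big\lfloor\frac{|A_j|-j}k\Big\rfloor\qquad(1\ls i\ls n).
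\end{equation}
Then every polynomial
\begin{equation}\label{f}
f=x_1^k+\cdots+x_n^k+g\in F[x_1,\ldots,x_n]\quad\text{with }\deg g<k
\end{equation}
satisfies
\begin{equation}\label{main}
|V(f)|\gs\min\{p(F),\ q_1+\cdots+q_n+1\}.
\end{equation}
\end{theorem}

\begin{remark}
It is assumed in [PS] that $k\ls n$, the other values of $k$ being
covered by Theorem 1.1. Our proof treats all $k$ together and does not
use Theorem 1.1.
\end{remark}

For sets of equal size the bound has a closed form. We write $\{a\}_k$
for the remainder of $a$ on division by $k$, and $[\![P]\!]$ for $1$ or
$0$ according as the statement $P$ is true or false.

\begin{theorem}[{Pan and Sun [PS, Theorem 1.3]}]
If $|A_1|=\cdots=|A_n|=m\gs n$ and $f$ has the form \eqref{f}, then
\begin{equation}\label{equal}
|V(f)|\gs\min\Big\{p(F),\ \frac{n(m-n)-\{n\}_k\{m-n\}_k}k+\delta+1\Big\},
\end{equation}
where $\delta=\{m\}_k\,[\![\{m\}_k<\{n\}_k]\!]$.
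\end{theorem}

\begin{remark}
This is the bound that is proved in [PS]. The statement in the arXiv
version has $\{n\}_k$ for the first factor of $\delta$, which is a
misprint. Indeed, $x_1^2+x_2^2+x_3^2$ takes only the values $6$ and $9$
at distinct elements of $\{\pm1,\pm2\}\subset\mathbb Q$, whereas the
misprinted bound is $3$.
\end{remark}

Alon's Combinatorial Nullstellensatz reduces Theorem 1.2 to the
nonvanishing in $F$ of one coefficient of
\[
(x_1^k+\cdots+x_n^k)^N\prod_{1\ls i<j\ls n}(x_j-x_i),
\qquad\text{where }N<p(F).
\]
We take this reduction from [ANR] and [PS]. The difficulty lies in the
coefficient. Pan and Sun expand it as a sum over permutations, factor the
sum into $k$ determinants of falling factorials, and evaluate these by
converting them into Vandermonde determinants. Cancellation in the
resulting product then shows that the coefficient divides $N!$.

We know of no other proof of Theorem 1.2 for general $k$. For $k=1$,
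K\'arolyi, Nagy, Petrov and Volkov [KNPV, Section 3] evaluate the
coefficient by interpolation on an auxiliary grid. Balandraud [B] uses
such a grid to prove the theorem of [DH] in $\Z/p\Z$ without computing
the coefficient, and Yang [Y] treats two summands by linear algebra.

Here we take the divisibility itself as the induction hypothesis. The
induction step needs only the product rule and the fact that an
antisymmetric polynomial of too small a degree is zero. No multinomial
expansion, determinant, auxiliary grid or formula for the coefficient is
required. Section 2 contains this induction, and Section 3 derives
Theorems 1.2 and 1.3 from it.

\section{An Auxiliary Theorem}

Fix a positive integer $k$. In $\Z[x_1,\ldots,x_n]$ let
\[
S=x_1^k+\cdots+x_n^k\qquad\text{and}\qquad
\Delta=\prod_{1\ls i<j\ls n}(x_j-x_i).
\]
Call a tuple $q=(q_1,\ldots,q_n)$ of nonnegative integers
\emph{admissible} if $q_i\ls q_{i+k}$ whenever $1\ls i\ls n-k$. If such a
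tuple has sum $N$, let $h(q)$ be the coefficient of
\[
M_q=\prod_{i=1}^nx_i^{kq_i+i-1}
\]
in $S^N\Delta$.

\begin{theorem}
If $q$ is admissible and has sum $N$, then the integer $h(q)$ divides
$N!$.
\end{theorem}

A polynomial in $r$ variables is \emph{antisymmetric} if it changes sign
whenever two of the variables are interchanged. Over a domain of
characteristic zero, each monomial of such a polynomial has $r$ distinct
exponents. The degree of that monomial is therefore at least $\binom r2$,
with equality only if the exponents are $0,1,\ldots,r-1$ in some order.
This gives the one identity that we need.

\begin{lemma}
Let $R$ be a domain of characteristic zero, and let
$W\in R[y_1,\ldots,y_r]$ be antisymmetric of degree at most $\binom r2$.
Let $L=y_1+\cdots+y_r+z$ with $z\in R$, and write
$\partial_j=\partial/\partial y_j$. Then for $N\gs r$,
\begin{equation}\label{diff}
\partial_1\cdots\partial_r(L^NW)=\frac{N!}{(N-r)!}\,L^{N-r}W.
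\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_jL=1$ for every $j$, the product rule turns the left side
into
\[
\sum_{t=0}^r\frac{N!}{(N-r+t)!}\,L^{N-r+t}
\sum_{j_1<\cdots<j_t}\partial_{j_1}\cdots\partial_{j_t}W.
\]
The inner sum is a symmetric operator applied to $W$, so it is
antisymmetric. For $t>0$ its degree is less than $\binom r2$, and hence
it is zero.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
We use induction on $n+N$. If $n=1$ then $h(q)=1$, so let $n>1$.

\emph{Case} 1: $q_1=0$.
Here $x_1$ does not occur in $M_q$, so we may set $x_1=0$. Then $S$
becomes $x_2^k+\cdots+x_n^k$, and $\Delta$ becomes
$x_2\cdots x_n\prod_{2\ls i<j\ls n}(x_j-x_i)$. Dividing by
$x_2\cdots x_n$ shows that $h(q)=h(q_2,\ldots,q_n)$. The shorter tuple is
admissible with sum $N$, so $h(q)$ divides $N!$.

\emph{Case} 2: $q_1>0$.
Let $I=\{1,k+1,\ldots,(r-1)k+1\}$ be the set of all indices congruent to
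$1$ modulo $k$. We have $q_i\gs q_1>0$ for $i\in I$. Subtracting $1$ from
each of these entries gives an admissible tuple $q'$ with sum $N-r$.

Denote the powers $x_i^k$ with $i\in I$ by $y_1,\ldots,y_r$, and let
$R=\Z[x_i:i\notin I]$. Then $S$, $M_q$ and $M_{q'}$ lie in
$R[y_1,\ldots,y_r]$. Let $W$ be the sum of those terms of $\Delta$ which
also lie in this ring. The other terms contribute neither to $h(q)$ nor
to $h(q')$. Thus $h(q)$ is the coefficient of $M_q$ in $S^NW$, and
$h(q')$ is the coefficient of $M_{q'}$ in $S^{N-r}W$.

The polynomial $W$ inherits antisymmetry in $y_1,\ldots,y_r$ from
$\Delta$. Each term of $\Delta$ has the exponents $0,1,\ldots,n-1$ in
some order, and the multiples of $k$ among them are $0,k,\ldots,(r-1)k$.
So each term of $W$ has degree $\binom r2$ in $y_1,\ldots,y_r$, and
Lemma 2.1 applies with $L=S$. As $M_q=y_1\cdots y_rM_{q'}$, comparing the
coefficients of $M_{q'}$ in \eqref{diff} gives
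\begin{equation}\label{rec}
b_1\cdots b_r\,h(q)=\frac{N!}{(N-r)!}\,h(q'),
\end{equation}
where $b_j$ is the exponent of $y_j$ in $M_q$. By induction $h(q')$
divides $(N-r)!$. Hence the right side of \eqref{rec} divides $N!$, and
so does $h(q)$.
\end{proof}

\begin{remark}
The divisibility in Theorem 2.1 is due to Pan and Sun, who deduce it from
their product formula. Behind Lemma 2.1 is the classical fact that
symmetric polynomials in $\partial_1,\ldots,\partial_r$ without constant
term annihilate the Vandermonde polynomial. Amdeberhan [Am, Section 2]
makes a closely related use of the product rule to prove an identity on
hook lengths. For $k=1$, the number $h(q)$ counts the standard Young
tableaux of shape $(q_n,\ldots,q_1)$, and \eqref{rec} is the familiar
effect of deleting the first column in the hook length formula [FRT].
None of these results is assumed above.
\end{remark}

\section{Proofs of Theorems 1.2 and 1.3}

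The following is the only result that we quote.

\begin{CN}[{Alon [A, Theorem 1.2]}]
Suppose that $Q\in F[x_1,\ldots,x_n]$ has degree $d_1+\cdots+d_n$ and
that the coefficient of $x_1^{d_1}\cdots x_n^{d_n}$ in $Q$ is nonzero. If
$A_i\subseteq F$ and $|A_i|>d_i$ for each $i$, then $Q$ is nonzero at
some point of $A_1\times\cdots\times A_n$.
\end{CN}

\begin{proof}[Proof of Theorem 1.2]
Put $N=|V(f)|$ and assume that \eqref{main} fails, so that $N<p(F)$ and
$N\ls q_1+\cdots+q_n$. By \eqref{q}, the tuple $q=(q_1,\ldots,q_n)$ is
admissible, and $kq_i+i\ls|A_i|$ for each $i$. Both properties survive
when the first positive entry is lowered by $1$. Repeating this step, we
may replace $q$ by a tuple with these two properties and with sum exactly
$N$.

The polynomial
\[
Q=\Delta\prod_{c\in V(f)}(f-c)\in F[x_1,\ldots,x_n]
\]
vanishes on $A_1\times\cdots\times A_n$. Its homogeneous part of highest
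degree is $S^N\Delta$, of degree $kN+\binom n2=\deg M_q$. So the
coefficient of $M_q$ in $Q$ is the image of $h(q)$ in $F$. This is
nonzero, because $h(q)$ divides $N!$ and $N<p(F)$. Since the exponent
$kq_i+i-1$ of $x_i$ in $M_q$ is less than $|A_i|$ for each $i$, we have
contradicted the Combinatorial Nullstellensatz.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Write $n=ak+u$ and $m-n=bk+v$ with $0\ls u,v<k$. The minimum in \eqref{q}
is attained at the largest allowed index, $j=n-\{n-i\}_k$. Hence
\[
q_i=\Big\lfloor\frac{m-n+\{n-i\}_k}k\Big\rfloor
=b+[\![\{n-i\}_k\gs k-v]\!].
\]
As $n-i$ runs from $0$ to $n-1$, its remainder runs $a$ times through
$0,\ldots,k-1$ and then through $0,\ldots,u-1$. Therefore
\[
q_1+\cdots+q_n=nb+av+\max\{0,u+v-k\}.
\]
Here $nb+av=(n(m-n)-uv)/k$. The last term equals $\delta$, since
$\{m\}_k=u+v-k<u$ if $u+v\gs k$, and $\{m\}_k=u+v\gs u$ otherwise. Thus
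\eqref{main} becomes \eqref{equal}.
\end{proof}

\end{document}
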